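\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{assuN}{Assumption (N)}
\newtheorem*{assuO}{Assumption (O)}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conv}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

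\begin{document}

\title{Webs of crossing line kinks for the sine-Gordon
and $\phi^4$ equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct kink webs for the sine-Gordon equation in the plane. These
solutions resemble, for large time, an arrangement of finitely many moving
straight kinks which never stop crossing one another. The directions and
speeds are arbitrary, up to a non-resonance condition. The profile is
Hirota's $N$-kink formula, which is itself a solution only for coplanar wave
vectors. The solutions that approach it exponentially form a family with one
parameter for each pair of kinks whose crossing point is slower than light.
We also construct webs for the $\phi^4$ equation.
\end{abstract}

\section{Introduction}

We study the scalar field equation
\begin{equation}\label{eq:main}
\Box u+W'(u)=0,\qquad \Box=\pl_t^2-\Delta,
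\end{equation}
for a real function $u=u(t,x)$ on $\R\times\R^2$, with one of the potentials
\[
W(u)=1-\cos u\quad\text{(sine-Gordon)},\qquad
W(u)=\tfrac14(1-u^2)^2\quad(\phi^4).
\]
The aim is to construct \emph{kink webs}: solutions which look, as
$t\to\infty$, like $N$ straight kinks with prescribed directions and speeds.

Both equations are standard models for domain walls. Their kinks are
$K(s)=4\arctan e^s$ and $K(s)=\tanh(s/\sqrt2)$ respectively. For linear forms
$p=k\cdot x-\omega t$ put $\ip{p}{p'}=k\cdot k'-\omega\omega'$. If
$\ip pp=1$, then $K(p+\delta)$ solves \eqref{eq:main} for every
$\delta\in\R$. We call it a \emph{line kink} with wave vector $p$. Two line
kinks that are not parallel meet at every time, so their interaction does not
decay.

For the sine-Gordon equation, the problem of superposing line kinks goes back
to Hirota. After finding the $N$-kink solutions in one space dimension
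\cite{H72}, he showed in \cite{H73} that the same formula gives two-kink
solutions in the plane, but gives a three-kink solution only if the three wave
vectors are linearly dependent. For general $N$, all the wave vectors have to
lie in one plane; see Zarmi \cite{Z}. Such solutions depend on two variables
only. If that plane is nondegenerate, they are Lorentz transforms of one
dimensional multi-kinks or of static solutions. The static ones were analyzed
by Liu and Wei \cite{LW}, who computed their Morse index. For the $\phi^4$
equation there are no such formulas. Static crossings of two kinks at any
angle were found by Kowalczyk, Liu and Pacard \cite{KLP}, and were glued into
static arrangements of distant lines in \cite{KLPW}. As far as we know, for
neither equation has a solution been constructed that is asymptotic to three
line kinks with independent wave vectors.

Outside the integrable setting, multi-solitons are usually obtained by solving
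backward from $t=\infty$, following Merle \cite{Me} and Martel \cite{Ma}. We
refer to \cite{CMu,CMa,MM} for Klein-Gordon and wave equations, and to Chen
and Jendrej \cite{CJ} for multi-kinks in one dimension. Unstable solitons give
rise to families of multi-solitons; see Combet \cite{Co}. For Schr\"odinger
equations with large relative speeds, Le Coz, Li and Tsai \cite{LLT} use a
contraction in exponentially weighted spaces, and Lin and Tsai \cite{LT} also
allow parallel line solitons. In all these constructions the components move
away from each other.

We fix wave vectors $p_1,\dots,p_N$ with $\ip{p_j}{p_j}=1$, and write
$c_{jl}=\ip{p_j}{p_l}$. The following non-resonance condition is always in
force.

\begin{assuN}
$|c_{jl}|\ne1$ for $j\ne l$.
\end{assuN}

The Gram determinant of $p_j,p_l$ is $1-c_{jl}^2$. Hence the line
$\{p_j=p_l=0\}$ is timelike if $|c_{jl}|<1$ and spacelike if $|c_{jl}|>1$. We
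call the pair \emph{subluminal} in the first case and \emph{superluminal} in
the second. Parallel kinks with different velocities form a superluminal pair.
Thus (N) excludes only parallel kinks with the same velocity, and crossing
points that move exactly at the speed of light.

\subsection{General idea}

Given a profile $U$, the function $u=U+w$ solves \eqref{eq:main} if
\begin{equation}\label{eq:w}
(\Box+V)w=H+G(w),
\end{equation}
where
\begin{equation}\label{eq:VHG}
\begin{gathered}
V=W''(U),\qquad H=-\Box U-W'(U),\\
G(w)=W'(U)+W''(U)w-W'(U+w).
\end{gathered}
\end{equation}
There are two difficulties.

1) If $U$ is a sum of kinks, then $H$ is of size one at each crossing. We use
instead a profile which, near every ray of space-time, is exponentially close
to an \emph{exact solution in fewer variables}: a vacuum, a kink, a static
junction or a one dimensional collision. Then $H$ decays exponentially in
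$|t|+|x|$. Exact lower dimensional solutions are also used in \cite{LT} to
make the source term decay in space.

2) The decay rate of $H$ can be arbitrarily small, while the junctions are
unstable. So we must invert $\Box+V$ on functions decaying like $e^{-\ga t}$
for every small $\ga>0$. We do this for each of the lower dimensional
solutions, and patch the inverses with cutoffs that are homogeneous of degree
zero in $(t,x)$. On $\{t>T\}$ the commutators are $O(1/T)$. The patching also
determines the dimension of the kernel.

\subsection{Hirota's formula}

For real numbers $b_j\ne0$ and $I\subset\{1,\dots,N\}$, let
\[
z_j=b_je^{p_j},\quad A_{jl}=\frac{1-c_{jl}}{1+c_{jl}},\quad
z_I=\prod_{j\in I}z_j,\quad A_I=\prod_{j,l\in I,\ j<l}A_{jl}.
\]
Hirota's function and the associated sine-Gordon profile are
\begin{equation}\label{eq:F}
F=\sum_{|I|\text{ even}}A_Iz_I+i\sum_{|I|\text{ odd}}A_Iz_I,
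\qquad U=4\arg F.
\end{equation}
The numbers $|b_j|$ fix the positions of the kinks, and the signs of the $b_j$
fix their orientations. The orientations must match at subluminal crossings.
To state this, consider the chords
\[
\Gamma_j=\{v\in\R^2:\ |v|<1,\ p_j(1,v)=0\}.
\]
Two chords meet if and only if the pair is subluminal. So $p_l(1,\cdot)$ has a
constant sign on $\Gamma_j$ when $|c_{jl}|>1$. Let $n_j$ be the number of such
$l$ for which this sign is positive, and let $\sigma_j=(-1)^{n_j}\sgn b_j$.

\begin{assuO}
$\sigma_j=\sigma_l$ for every subluminal pair $j,l$.
\end{assuO}

This puts no restriction on the wave vectors or the positions, since one can
take $\sgn b_j=(-1)^{n_j}$.

\subsection{Main results}

Our results are as follows.
\begin{enumerate}
\item For the sine-Gordon equation, under (N) and (O), Theorem \ref{thm:sg}
shows that
\begin{itemize}
\item there is a global solution $u$ such that $(u-U,\pl_tu-\pl_tU)$ decays
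exponentially in $H^1\times L^2(\R^2)$, with $U$ given by \eqref{eq:F};
\item all such solutions form an $m$-parameter family, where $m$ is the number
of subluminal pairs. In particular $u$ is unique if and only if $m=0$.
\end{itemize}
\item For the $\phi^4$ equation, suppose that no three chords have a common
point. Theorem \ref{thm:phi} gives a global solution that converges
exponentially to a web of the $N$ kinks
\begin{itemize}
\item in a region $|x|<\Lambda t$ with $\Lambda>1$, in all cases;
\item in the whole plane, if all pairs are subluminal.
\end{itemize}
\end{enumerate}

\begin{rem}
Consider three kinks bounding an equilateral triangle, each moving outward
with speed $s\in(0,1)$. Their wave vectors are independent, and
$c_{jl}=-(\frac12+s^2)/(1-s^2)$. For the sine-Gordon equation we get a
three-parameter family if $s<\frac12$, and a unique solution if $s>\frac12$.
\end{rem}

\begin{rem}
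We do not treat resonant pairs, solutions that converge more slowly than every
exponential, or the behavior of webs as $t\to-\infty$.
\end{rem}

Section \ref{sec:basic} sets up the function spaces and reduces the problem to
a linear one. Section \ref{sec:lin} solves the linear problem. The webs are
constructed in Section \ref{sec:web}. A lower bound for Hirota's function is
proved in Appendix \ref{app}.

\section{Basic estimates}\label{sec:basic}

\begin{conv}
We write $X=(t,x)$, $\pl=(\pl_t,\na)$, $\vec w=(w,\pl_tw)$,
$\cH=H^1\times L^2(\R^2)$ and $\Omega_T=(T,\infty)\times\R^2$. A
\emph{direction} is a Euclidean unit vector $e\in\R^3$ with nonnegative time
component. The set of directions is compact. A \emph{conic neighborhood} of a
unit vector $e$ is a set $\{X\ne0:|X/|X|-e|<\delta\}$. A function is
\emph{negligible near $e$} if it is $O(e^{-\mu|X|})$ as $|X|\to\infty$ in a
conic neighborhood of $e$, together with its first and second derivatives, for
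some $\mu>0$. Constants in $\lesssim$ may depend on $\ga$ and on the
potentials, but never on $T$.
\end{conv}

Solutions of \eqref{eq:main} are understood with
$\vec u\in C_t(H^1_{loc}\times L^2_{loc})$. In this class the Cauchy problem
is globally well posed and has unit speed of propagation. This is standard,
since $W\ge0$ and the nonlinearity is subcritical; see e.g. \cite{SS}.

Write $W''(K)=M+Q$. Here $M=1$, $Q(s)=-2\sech^2s$ for sine-Gordon, and $M=2$,
$Q(s)=-3\sech^2(s/\sqrt2)$ for $\phi^4$. Since $K'$ is a positive element of
the kernel,
\begin{equation}\label{eq:kinkpos}
-\pl_s^2+M+Q\ge0\quad\text{on }L^2(\R).
\end{equation}

For $0<\ga\le1$, let $Y=Y_{\ga,T}$ and $D=D_{\ga,T}$ be the Banach spaces of
functions on $\Omega_T$ with norms
\[
\|f\|_Y=\|e^{\ga(t-T)}f\|_{L^2(\Omega_T)},\qquad
\|w\|_D=\|w\|_Y+\|\pl w\|_Y+\|\Box w\|_Y.
\]

\begin{lem}\label{lem:trace}
If $w\in D$, then $\vec w\in C([T,\infty);\cH)$, and
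\[
\sup_{t\ge T}e^{\ga(t-T)}\|\vec w(t)\|_\cH
+\|e^{\ga(t-T)}w\|_{L^4\cap L^6(\Omega_T)}\lesssim\|w\|_D.
\]
\end{lem}

\begin{proof}
Duhamel's formula for $\Box+1$ gives the continuity, and
\[
\|\vec w(t)\|_\cH\lesssim\|\vec w(s)\|_\cH+\int_t^{t+1}\|(\Box+1)w\|_{L^2}
\qquad(t\le s\le t+1).
\]
Averaging in $s$ bounds the first term. The second is bounded by the Sobolev
inequality on a half-space of $\R^3$.
\end{proof}

\begin{defn}\label{def:adm}
A bounded real function $V$, defined for large $t$, is \emph{admissible of
index $m$} if there are $\ga_0\in(0,1]$ and linear maps
$\ell_T:\cH\to\R^m$, bounded uniformly in $T$, with the following property.
For each $\ga\in(0,\ga_0)$ and all large $T$, the map
\[
D_{\ga,T}\to Y_{\ga,T}\times\R^m,\qquad
w\mapsto\big((\Box+V)w,\ \ell_T\vec w(T)\big),
\]
is an isomorphism whose inverse is bounded uniformly in $T$. We abbreviate
$\ell_T\vec w(T)$ to $\ell_Tw$.
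\end{defn}

\begin{prop}\label{prop:fix}
Let $V$ be admissible of index $m$, and let $|H|\lesssim e^{-\mu|X|}$. Let
$G=G(X,w)$ be measurable, with $G(X,0)=0$ and
\[
|G(X,w)-G(X,w')|\lesssim(|w|+|w'|+|w|^2+|w'|^2)\,|w-w'|.
\]
Fix $0<\ga<\min(\ga_0,\mu)$. Then there are $r,T_1>0$ and solutions
$w_{T,\alpha}$ of \eqref{eq:w} on $\Omega_T$, indexed by $T\ge T_1$ and
$\alpha\in\R^m$ with $|\alpha|\le r$, such that:
\begin{itemize}
\item[(a)] $\|\vec w_{T,\alpha}(t)\|_\cH\lesssim e^{-\ga(t-T)}$ for $t\ge T$.
\item[(b)] $|\alpha-\alpha'|\lesssim
\|\vec w_{T,\alpha}(T)-\vec w_{T,\alpha'}(T)\|_\cH\lesssim|\alpha-\alpha'|$.
\item[(c)] Let $w$ solve \eqref{eq:w} for large $t$, with
$\|\vec w(t)\|_\cH=O(e^{-\ga_1t})$ for some $\ga_1>0$. Then for every large
$T$ there is $\alpha$ such that $w=w_{T,\alpha}$ on $\Omega_T$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Phi_\alpha(w)\in D$ be the preimage of $(H+G(w),\alpha)$ under the map
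in Definition \ref{def:adm}. By H\"older's inequality and Lemma
\ref{lem:trace}, on the unit ball of $D$ we have
\[
\|G(w)-G(w')\|_Y\lesssim(\|w\|_D+\|w'\|_D)\|w-w'\|_D.
\]
So $\Phi_\alpha$ has Lipschitz constant at most $1/2$ on a ball of $D$ whose
radius $\rho_\ga$ does not depend on $T$. Moreover $\|H\|_Y\to0$ as
$T\to\infty$. Hence $\Phi_\alpha$ preserves this ball if $r$ is small and $T$
is large. Its fixed point $w_{T,\alpha}$ satisfies
$\ell_Tw_{T,\alpha}=\alpha$ and
\begin{equation}\label{eq:fixbd}
\|w_{T,\alpha}\|_D\lesssim|\alpha|+\|H\|_Y,\qquad
\|w_{T,\alpha}-w_{T,\alpha'}\|_D\lesssim|\alpha-\alpha'|.
\end{equation}
Now (a) and (b) follow from Lemma \ref{lem:trace} and the bound on $\ell_T$.

For (c), take $0<\ga'<\min(\ga,\ga_1)$ and $\alpha=\ell_Tw$. As $T\to\infty$
we have $\alpha\to0$ and $\|w\|_{D_{\ga',T}}\to0$, where $\Box w$ is estimated
from \eqref{eq:w}. By \eqref{eq:fixbd}, also
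$\|w_{T,\alpha}\|_{D_{\ga',T}}\le\|w_{T,\alpha}\|_{D_{\ga,T}}\to0$. So for
large $T$ both functions are fixed points of $\Phi_\alpha$ in the ball of
radius $\rho_{\ga'}$ of $D_{\ga',T}$, and they coincide.
\end{proof}

\begin{defn}\label{def:fam}
Let $\cM(U)$ be the set of global solutions $u$ of \eqref{eq:main} such that
$\|\vec u(t)-\vec U(t)\|_\cH=O(e^{-\ga_1t})$ as $t\to\infty$, for some
$\ga_1>0$. We call $\cM(U)$ an \emph{$m$-parameter family} if it contains
solutions $u_{T,\alpha}$, $T\ge T_1$, $|\alpha|\le r$, for which the
differences $w_{T,\alpha}=u_{T,\alpha}-U$ satisfy (a), (b) and (c).
\end{defn}

Such a family is nonempty, and all its members converge at a common rate
$\ga$. It consists of a single solution exactly when $m=0$.

\begin{cor}\label{cor:fix}
Let $U$ be smooth for large $t$, and bounded in the $\phi^4$ case. Suppose
that $\Box U+W'(U)=O(e^{-\mu|X|})$ and that $W''(U)$ is admissible of index
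$m$. Then $\cM(U)$ is an $m$-parameter family.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:fix} to \eqref{eq:VHG}, and extend
$U+w_{T,\alpha}$ to $t<T$ by solving the Cauchy problem.
\end{proof}

\section{Linear waves on a web}\label{sec:lin}

In this section we prove that two kinds of potentials are admissible, and that
admissibility can be checked one direction at a time.

\subsection{Travelling potentials}

Let $|v|<1$ and $V_0\in L^\infty(\R^2)$. We call $V=V_0(x-vt)$ a
\emph{travelling potential of index $m$} if
\[
L=-\Delta+(v\cdot\na)^2+V_0
\]
has finite Morse index $m$. That is, its spectrum in $(-\infty,0)$ consists of
$m$ eigenvalues, counted with multiplicity. After the coordinate along $v$ is
stretched by $(1-|v|^2)^{-1/2}$, $L$ becomes the operator $-\Delta+V$ of the
rest frame. No decay of $V_0$ and no spectral gap at zero is assumed.

\begin{lem}\label{lem:trav}
A travelling potential of index $m$ is admissible of index $m$. Moreover, if
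$\chi$ is smooth and homogeneous of degree zero on $\{t\ge0\}\setminus\{0\}$,
then
\begin{equation}\label{eq:loc}
|\ell_T(\chi w)-\chi(1,v)\,\ell_Tw|\le o(1)\|w\|_D\qquad(T\to\infty),
\end{equation}
uniformly in $w$.
\end{lem}

\begin{proof}
Put $q(t,y)=w(t,y+vt)$ and $Z=(q,q_t)$. Then $\|Z\|_\cH$ is comparable to
$\|\vec w\|_\cH$, and $(\Box+V)w=f$ becomes
\[
q_{tt}-2v\cdot\na q_t+Lq=\tilde f,\qquad\tilde f(t,y)=f(t,y+vt).
\]
The homogeneous equation generates a group $\cS(t)$ on $\cH$. It preserves the
bounded quadratic form $E(Z)=\|q_t\|_{L^2}^2+(Lq,q)$, and hence also the
associated bilinear form $E(Z,Z')$.

\medskip
\textbf{Part 1. Exponential modes.} These are obtained by a Lorentz boost, as
in \cite{CMu,CMa}. Let $\varphi_1,\dots,\varphi_m$ be real and orthonormal,
with $L\varphi_j=-\kappa_j^2\varphi_j$ and $\kappa_j>0$. Set
\[
\lambda_j=\kappa_j\sqrt{1-|v|^2},\quad
\psi_j^\pm=\exp\Big(\mp\frac{\lambda_j\,v\cdot y}{1-|v|^2}\Big)\varphi_j,\quad
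Z_j^\pm=(\psi_j^\pm,\pm\lambda_j\psi_j^\pm).
\]
The essential spectrum of $L$ lies in $[0,\infty)$. So in the stretched
coordinates $y'$, Agmon's theorem \cite{A} gives $e^{a|y'|}\varphi_j\in L^2$
for every $a<\kappa_j$. The exponent above is at most $\kappa_j|v||y'|$ in
absolute value. With elliptic regularity we get $\psi_j^\pm\in H^2$. A direct
computation gives
\begin{equation}\label{eq:mode}
L\psi_j^\pm=-\lambda_j^2\psi_j^\pm\pm2\lambda_jv\cdot\na\psi_j^\pm,
\qquad\text{that is,}\quad\cS(t)Z_j^\pm=e^{\pm\lambda_jt}Z_j^\pm.
\end{equation}

We claim that
\begin{equation}\label{eq:gram}
E(Z_j^+,Z_l^+)=E(Z_j^-,Z_l^-)=0,\qquad
E(Z_j^+,Z_l^-)=-2\kappa_j^2\delta_{jl}.
\end{equation}
Conservation of $E$ proves this, except for the last pairing when
$\lambda_j=\lambda_l$. In that case $(v\cdot\na\varphi_j,\varphi_l)=0$,
because $[L,v\cdot y]=-2(1-|v|^2)v\cdot\na$. Then \eqref{eq:mode} gives
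\[
E(Z_j^+,Z_l^-)=-2\lambda_j^2\delta_{jl}
+2\lambda_j(v\cdot\na\psi_j^+,\psi_l^-)
=-2\lambda_j^2\Big(1+\frac{|v|^2}{1-|v|^2}\Big)\delta_{jl},
\]
as claimed. Thus $E$ is nondegenerate on $\cH^+\oplus\cH^-$, where $\cH^\pm$
is the span of the $Z_j^\pm$. Let $\cH^0$ be the $E$-orthogonal complement.
The splitting $\cH=\cH^+\oplus\cH^-\oplus\cH^0$ is invariant under $\cS(t)$
and has bounded projections. The projection onto $\cH^-$ is
\[
\Pi Z=-\sum_j\frac{E(Z,Z_j^+)}{2\kappa_j^2}Z_j^-.
\]

\textbf{Part 2. Growth on $\cH^0$.} Write $E=E_+-E_-$, where
$E_-(Z)=\sum_j\kappa_j^2(q,\varphi_j)^2$. Then $E_+(Z)\ge\|q_t\|_{L^2}^2$. By
\eqref{eq:gram}, $E$ is negative definite on the $m$-dimensional space
$\mathcal Z$ spanned by the $Z_j^++Z_j^-$. Therefore $E_+\le\rho^2E_-$ on
$\mathcal Z$ for some $\rho<1$, and $Z\mapsto((q,\varphi_j))_j$ maps
$\mathcal Z$ bijectively onto $\R^m$.

Given $Z\in\cH^0$, take $Z'\in\mathcal Z$ with the same components
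$(q,\varphi_j)$. Since $E(Z,Z')=0$,
\[
E_-(Z)=E_-(Z,Z')=E_+(Z,Z')\le\rho\,E_+(Z)^{1/2}E_-(Z)^{1/2}.
\]
Hence $E(Z)\ge(1-\rho^2)E_+(Z)\ge(1-\rho^2)\|q_t\|_{L^2}^2$ on $\cH^0$. Along
an orbit in $\cH^0$, it follows that $\|q_t\|_{L^2}$ is bounded and
$\|q\|_{L^2}$ grows at most linearly. Finally,
$(1-|v|^2)\|\na q\|_{L^2}^2\le E(Z)+\|V_0\|_{L^\infty}\|q\|_{L^2}^2$. With
$\ga_0=\min(1,\lambda_1,\dots,\lambda_m)$ we conclude that
\begin{equation}\label{eq:dich}
\|\cS(t)\Pi\|\lesssim e^{-\ga_0t},\qquad
\|\cS(-t)(1-\Pi)\|\lesssim1+t\qquad(t\ge0).
\end{equation}

\textbf{Part 3. The inverse.} Define $\ell_Tw=(E(Z(T),Z_j^+))_j$. To prescribe
$\ell_Tw$ is to prescribe $Z_0=\Pi Z(T)$. With $\mathbf f=(0,\tilde f)$, put
\[
Z(t)=\cS(t-T)Z_0+\int_T^t\cS(t-s)\Pi\mathbf f(s)\,ds
-\int_t^\infty\cS(t-s)(1-\Pi)\mathbf f(s)\,ds.
\]
For $0<\ga<\ga_0$, \eqref{eq:dich} and Young's inequality show that this gives
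a solution with $\|w\|_D\lesssim\|Z_0\|_\cH+\|f\|_Y$. Conversely, let $w\in D$
with $f=0$ and $\Pi Z(T)=0$. Then $Z(T)=\cS(T-t)(1-\Pi)Z(t)$, which tends to
zero as $t\to\infty$. So $w=0$, and $V$ is admissible.

Since $\psi_j^+\in H^2$, the number $E(Z,Z_j^+)$ is the $L^2\times L^2$
product of $Z$ with the fixed pair $(L\psi_j^+,\lambda_j\psi_j^+)$. The state
of $\chi w$ at time $T$ is $\chi(1,v+y/T)Z(T)+(0,O(1/T)q)$. So \eqref{eq:loc}
follows from the Cauchy-Schwarz inequality, dominated convergence and Lemma
\ref{lem:trace}.
\end{proof}

The constant $M$ is a travelling potential of index $0$. So is
$M+Q(p+\delta)$ for a wave vector $p=k\cdot x-\omega t$: take
$v=\omega k/|k|^2$ and use \eqref{eq:kinkpos}.

\subsection{Collision potentials}

We call a bounded function $V$ a \emph{collision potential} if, in some
Lorentz coordinates $(\tau,\xi,\zeta)$ with the same time orientation as
$(t,x)$,
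\begin{equation}\label{eq:coll}
\lim_{\tau\to\pm\infty}\|V-V^\pm\|_{L^\infty_{\xi,\zeta}}=0,\qquad
V^\pm=M+\sum_{j=1}^nQ\Big(\frac{\xi-s_j\tau}{\sqrt{1-s_j^2}}
+\delta_j^\pm\Big),
\end{equation}
with distinct speeds $s_j\in(-1,1)$ and real shifts $\delta_j^\pm$.

\begin{lem}\label{lem:coll}
A collision potential is admissible of index $0$.
\end{lem}

\begin{rem*}
In general $\tau$ takes all real values on $\Omega_T$. The collision is then
going on somewhere at every time $t$, which is why both limits in
\eqref{eq:coll} are needed.
\end{rem*}

\begin{proof}
Write $\eta=(\xi,\zeta)$. In this proof $\vec w=(w,w_\tau)$, and
$\cS(\tau,\tau')$ is the propagator of $\Box+V$ between slices of constant
$\tau$.

\medskip
\textbf{Part 1. Subexponential growth.} We show that for every $\ep>0$,
\begin{equation}\label{eq:subexp}
\|\cS(\tau,\tau')\|_{\cH\to\cH}\le C_\ep e^{\ep|\tau-\tau'|}
\qquad(\tau,\tau'\in\R).
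\end{equation}
We use an energy with a variable velocity, as in \cite{MM,CJ}. Let
$\nu=h(\xi/\tau)$, where $h\in C_c^\infty(\R)$, $|h|<1$, and $h=s_j$ near
$s_j$. For a solution of $(\Box+V)w=0$ and large $\pm\tau$, let
\[
\mathcal E=\int(w_\tau+\nu w_\xi)^2+(1-\nu^2)w_\xi^2+w_\zeta^2
+(V^\pm+\ep^2)w^2\,d\eta.
\]
Below, $o(1)$ refers to $|\tau|\to\infty$. Take smooth functions
$\theta_0,\dots,\theta_n$ of $\xi/\tau$ with $\sum\theta_j^2=1$. For $j\ge1$
we require that $\theta_j=1$ near $s_j$, and that $\theta_j$ is supported
where $h=s_j$. For $B(w)=\int(1-\nu^2)w_\xi^2+V^\pm w^2$ we have
\[
B(w)=\sum_jB(\theta_jw)+O(\tau^{-2})\|w\|_{L^2}^2\ge-o(1)\|w\|_{L^2}^2.
\]
Here we used \eqref{eq:kinkpos} for $j\ge1$, and $V^\pm=M+o(1)$ on the support
of $\theta_0$. Hence for large $|\tau|$,
\[
\mathcal E\ge\|w_\tau+\nu w_\xi\|_{L^2}^2+\tfrac12\ep^2\|w\|_{L^2}^2,
\]
and $\mathcal E$ is comparable to $\|\vec w\|_\cH^2$, with constants depending
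on $\ep$. Integration by parts gives
\begin{align*}
\mathcal E'={}&\int(\pl_\tau V^\pm+\nu\,\pl_\xi V^\pm)w^2
+2(V^\pm-V+\ep^2)\,w\,(w_\tau+\nu w_\xi)\,d\eta\\
&+O(|\tau|^{-1})\|\vec w\|_\cH^2.
\end{align*}
Both $\pl_\tau V^\pm+\nu\,\pl_\xi V^\pm$ and $V^\pm-V$ are $o(1)$ uniformly in
$\eta$. So $|\mathcal E'|\le(\sqrt2\,\ep+o(1))\mathcal E\le2\ep\mathcal E$ for
$|\tau|\ge R_\ep$. On $[-R_\ep,R_\ep]$ we use Gronwall's inequality. This
proves \eqref{eq:subexp}.

\medskip
\textbf{Part 2. Change of weight.} We have $t=\beta_0\tau+\beta\cdot\eta$ with
$\beta_0>|\beta|$. We claim that for each $\ga>0$ there is $c>0$ such that
\begin{equation}\label{eq:tilt}
\|e^{\ga t}\cS(\tau,\tau')Z\|_\cH\lesssim
e^{-c(\tau'-\tau)}\|e^{\ga t}Z\|_\cH\qquad(\tau\le\tau'),
\end{equation}
where each weight is evaluated on its own slice. Write
$\beta=|\beta|\hat\beta$ with $|\hat\beta|=1$. Take a smooth partition of
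unity $\pi_n=\pi_0(\hat\beta\cdot\eta-n)$, $n\in\mathbb Z$, with $\pi_0$
supported in $[-1,1]$. The norm $\|e^{\ga\beta\cdot\eta}Z\|_\cH$ is comparable
to the $\ell^2$ norm of the sequence $e^{\ga|\beta|n}\|\pi_nZ\|_\cH$. Let
$d=\tau'-\tau$. By finite speed of propagation,
$\pi_n\cS(\tau,\tau')\pi_{n'}=0$ unless $|n-n'|\le d+2$. By Schur's test and
\eqref{eq:subexp}, the left side of \eqref{eq:tilt} is at most
\[
C_\ep(1+d)\,e^{(\ep+\ga|\beta|-\ga\beta_0)d}\,\|e^{\ga t}Z\|_\cH.
\]
The claim follows by taking $\ep$ small.

\medskip
\textbf{Part 3. The inverse.} Extend $f\in Y$ by zero to $\R^3$, and put
\begin{equation}\label{eq:adv}
\vec w(\tau)=-\int_\tau^\infty\cS(\tau,\tau')(0,f(\tau'))\,d\tau'.
\end{equation}
By \eqref{eq:tilt} and Young's inequality,
$\|e^{\ga t}(w,\pl w)\|_{L^2(\R^3)}\lesssim\|e^{\ga t}f\|_{L^2(\R^3)}$. Thus
$(\Box+V)w=f$ and $\|w\|_D\lesssim\|f\|_Y$.

Conversely, let $w\in D$ solve $(\Box+V)w=0$. Put $w_1=\theta(t)w$, where
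$\theta$ is smooth, vanishes for $t\le T+1$ and equals $1$ for $t\ge T+2$. Then
$e^{\ga t}w_1\in H^1(\R^3)$, and $f_1=(\Box+V)w_1$ is supported in
$\{t\le T+2\}$. There is a sequence $\tau'\to\infty$ along which
$\|e^{\ga t}\vec w_1(\tau')\|_\cH\to0$. By Duhamel's formula and
\eqref{eq:tilt}, $w_1$ is given by \eqref{eq:adv} with $f=f_1$. So $w_1$ is
supported in the causal past of the support of $f_1$. Hence $w=0$ for
$t>T+2$, and therefore on $\Omega_T$.
\end{proof}

\subsection{Patching}

\begin{prop}\label{prop:patch}
Let $V\in L^\infty(\Omega_{T_0})$. Suppose that for each direction $e$ there
are a conic neighborhood $\cC_e$ and a travelling or collision potential
$V_e$, of index $m_e$, such that
\[
\|V-V_e\|_{L^\infty(\cC_e\cap\Omega_T)}\to0\qquad(T\to\infty).
\]
Suppose that $m_e>0$ for only finitely many $e$, and that for each of these
$V_e$ travels with a velocity $v$ such that $(1,v)$ is parallel to $e$. Then
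$V$ is admissible of index $\sum_em_e$.
\end{prop}

\begin{proof}
Call $e$ exceptional if $m_e>0$. Shrink each $\cC_e$ so that it contains no
exceptional direction other than $e$. Choose finitely many $e_a$ whose
neighborhoods cover all directions. Every exceptional direction is among them.
Take smooth functions $\chi_a$, homogeneous of degree zero and supported in
$\cC_{e_a}$, with $\sum_a\chi_a^2=1$ on $\{t\ge0\}\setminus\{0\}$. Then
$\chi_a(e_b)=\delta_{ab}$ if $e_b$ is exceptional and the $\chi_a$ are chosen
nonnegative.

Let $P=\Box+V$ and $P_a=\Box+V_{e_a}$. Let $\ell^a_T$ be the map associated
with $V_{e_a}$, and put $\ell_T=(\ell_T^a)_a$. Fix $\ga$ below all the
corresponding $\ga_0$. On $\Omega_T$ the first and second derivatives of
$\chi_a$ are $O(1/T)$. So multiplication by $\chi_a$ is uniformly bounded on
$D$, and
\begin{equation}\label{eq:comm}
\|P\chi_a-\chi_aP_a\|_{D\to Y}+\|P_a\chi_a-\chi_aP\|_{D\to Y}=o(1)
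\qquad(T\to\infty).
\end{equation}
By Lemmas \ref{lem:trav} and \ref{lem:coll}, \eqref{eq:loc} and
\eqref{eq:comm}, every $w\in D$ satisfies
\begin{align*}
\|w\|_D\lesssim\sum_a\|\chi_aw\|_D
&\lesssim\sum_a\big(\|P_a(\chi_aw)\|_Y+|\ell_T^a(\chi_aw)|\big)\\
&\lesssim\|Pw\|_Y+|\ell_Tw|+o(1)\|w\|_D.
\end{align*}
For large $T$ this gives injectivity and the uniform bound.

Now let $f\in Y$ and $\alpha=(\alpha_a)_a$ be given. Solve $P_aw_a=\chi_af$,
$\ell_T^aw_a=\alpha_a$, and put $w=\sum_a\chi_aw_a$. By \eqref{eq:comm},
\eqref{eq:loc} and $\chi_a(e_b)=\delta_{ab}$,
\[
\|Pw-f\|_Y+|\ell_Tw-\alpha|\le o(1)\,(\|f\|_Y+|\alpha|).
\]
Surjectivity for large $T$ follows from a Neumann series.
\end{proof}

\section{Kink webs}\label{sec:web}

For a unit vector $e\in\R^3$, let
\[
J_0=\{j:p_j(e)=0\},\qquad J_\pm=\{j:\pm p_j(e)>0\}.
\]
The forms that vanish at $e$ make up a plane. There are three cases.
\begin{itemize}
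\item If $e$ is timelike, the plane is Euclidean. All pairs in $J_0$ are
subluminal, and their kinks are static in the rest frame of $e$.
\item If $e$ is null, the plane is degenerate. Then $|J_0|\le1$ by (N).
\item If $e$ is spacelike, take Lorentz coordinates $(\tau,\xi,\zeta)$ with
$e$ along the $\zeta$-axis. For $j\in J_0$ there are real $a_j\ne0$ with
\begin{equation}\label{eq:aj}
p_j=\tfrac12(a_j+a_j^{-1})\xi-\tfrac12(a_j-a_j^{-1})\tau,\qquad
A_{jl}=-\Big(\frac{a_j-a_l}{a_j+a_l}\Big)^2.
\end{equation}
By (N) the $|a_j|$ are distinct. So
$p_j=\pm(\xi-s_j\tau)/\sqrt{1-s_j^2}$, with distinct speeds
$s_j=(a_j^2-1)/(a_j^2+1)$.
\end{itemize}

\subsection{Hirota's function near a ray}

Let $F_e$ be the function \eqref{eq:F} formed from the $p_j$ with $j\in J_0$
only, and with $b_j$ replaced by
\[
\tilde b_j=b_j\prod_{l\in J_+}A_{jl}.
\]
We will need the lower bound
\begin{equation}\label{eq:low}
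|F_e|\gtrsim\prod_{j\in J_0}(1+|z_j|)\quad\text{on }\R^3.
\end{equation}

\begin{lem}\label{lem:fac}
Suppose that \eqref{eq:low} holds. Then $F\ne0$ for large $|X|$ in a conic
neighborhood of $e$, and there
\[
4\arg F=(-1)^{|J_+|}\,4\arg F_e+h\pmod{2\pi},
\]
with $h$ negligible near $e$.
\end{lem}

\begin{proof}
The terms of \eqref{eq:F} with $I\setminus J_0=J_+$ add up to
$A_{J_+}z_{J_+}F_e^*$. Here $F_e^*=F_e$ if $|J_+|$ is even, and
$F_e^*=i\overline{F_e}$ if $|J_+|$ is odd. Any other term, divided by
$z_{J_+}$, is a constant times $z_{I\cap J_0}$ times a nonempty product of
factors $z_l$ ($l\in J_-$) and $1/z_l$ ($l\in J_+$). These factors are
$O(e^{-\mu|X|})$ near $e$. Differentiation multiplies each monomial by a
constant. So \eqref{eq:low} gives $F=A_{J_+}z_{J_+}F_e^*(1+h_1)$, with $h_1$
negligible near $e$. The factor $A_{J_+}z_{J_+}$ is real and nonzero, and the
lemma follows.
\end{proof}

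We use two known facts about the function \eqref{eq:F} formed from $n$ wave
vectors satisfying (N).
\begin{itemize}
\item[(H)] \cite{H72} If the wave vectors are of the form \eqref{eq:aj}, then
$4\arg F$ solves the sine-Gordon equation wherever $F\ne0$. This is an
algebraic identity, valid for either sign of each $b_j$.
\item[(LW)] \cite{LW} If the wave vectors do not depend on $t$ and all $b_j>0$,
then $u=4\arg F$ solves $\Delta u=\sin u$ on $\R^2$, and $-\Delta+\cos u$ has
Morse index $n(n-1)/2$.
\end{itemize}

\begin{lem}\label{lem:model}
Assume (O). Let $e$ be a direction and $n=|J_0|$. Then \eqref{eq:low} holds,
and $u_e=4\arg F_e$ is a smooth solution of the sine-Gordon equation on
$\R^3$. Moreover, $\cos u_e$ is
\begin{itemize}
\item[(a)] a travelling potential of index $0$, if $n\le1$;
\item[(b)] a potential of index $n(n-1)/2$ travelling along $e$, if $n\ge2$
and $e$ is timelike;
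\item[(c)] a collision potential, if $n\ge2$ and $e$ is spacelike.
\end{itemize}
\end{lem}

\begin{proof}
(a) Here $F_e=1$ or $F_e=1+i\tilde b_je^{p_j}$, so \eqref{eq:low} is clear.
The function $u_e$ is a vacuum or a line kink up to sign, and $\cos u_e$
equals $1$ or $1+Q(p_j+\log|\tilde b_j|)$.

(b) Write $e$ as a positive multiple of $(1,v)$. Then $v\in\Gamma_j$ for
$j\in J_0$. Since $A_{jl}<0$ exactly for superluminal pairs, we get
$\sgn\tilde b_j=\sigma_j$. By (O) these signs are all equal. Also $A_{jl}>0$
for distinct $j,l\in J_0$. So there is no cancellation in the real part or in
the imaginary part of $F_e$, which gives \eqref{eq:low}. Changing the signs of
all the $\tilde b_j$ replaces $u_e$ by $-u_e$. The remaining assertions are
therefore (LW) in the rest frame of $e$.

(c) The bound \eqref{eq:low} is proved in Appendix \ref{app}, and $u_e$ is a
solution by (H). It depends on $(\tau,\xi)$ only. At a unit vector $e'$ of the
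$(\tau,\xi)$-plane, at most one $p_j$ with $j\in J_0$ vanishes. Apply Lemma
\ref{lem:fac} to $F_e$ at $e'$. As in (a), $\cos u_e$ differs near $e'$ by a
negligible function from $1$, or from $1+Q(p_j+\delta)$ if $p_j(e')=0$. For
each $j$ there are two such $e'$, one for each sign of $\tau$. Since $Q$ is
even and the unit circle is compact, \eqref{eq:coll} follows.
\end{proof}

\subsection{Construction of sine-Gordon webs}

\begin{thm}\label{thm:sg}
Let $W(u)=1-\cos u$ and $N\ge1$. Let $p_j$ and $b_j$ satisfy Assumptions (N)
and (O), and let
\[
m=\#\{(j,l):\ j<l,\ |c_{jl}|<1\}.
\]
Then $F$ has no zeros in $\Omega_{T_0}$ for some $T_0$. Let $U$ be a
continuous branch of $4\arg F$ there. There are $\ga>0$ and a global solution
$u$ of \eqref{eq:main} such that
\[
\|u(t)-U(t)\|_{H^1(\R^2)}+\|\pl_tu(t)-\pl_tU(t)\|_{L^2(\R^2)}=O(e^{-\ga t})
\qquad(t\to\infty).
\]
The set $\cM(U)$ of all solutions that converge to $U$ at some exponential
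rate is an $m$-parameter family, in the sense of Definition \ref{def:fam}.
\end{thm}

\begin{rem*}
Assumption (O) makes the local solutions regular. For a subluminal pair with
$z_1z_2<0$, the function $1+A_{12}z_1z_2+i(z_1+z_2)$ has a zero at every time.
No general position is required: any number of kinks may be parallel or pass
through one junction.
\end{rem*}

\begin{proof}
By Lemma \ref{lem:model}, Lemma \ref{lem:fac} applies at every direction.
Finitely many of the resulting conic neighborhoods cover
$\{t\ge0\}\setminus\{0\}$. Hence $F\ne0$ on $\Omega_{T_0}$ for large $T_0$,
and $U$ is smooth there. Near each direction $e$, the function $U$ differs
from the exact solution $\pm u_e$ by a negligible function, modulo $2\pi$.
Therefore
\[
\Box U+\sin U=O(e^{-\mu|X|})\quad\text{on }\Omega_{T_0}
\]
for some $\mu>0$.

For the same reason, $V=\cos U$ satisfies the hypotheses of Proposition
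\ref{prop:patch} with $V_e=\cos u_e$. By Lemma \ref{lem:model}, $m_e$ is the
number of pairs in $J_0$ if $e$ is timelike, and $m_e=0$ otherwise. A
subluminal pair vanishes at exactly one timelike direction, and a superluminal
pair at none. So $\sum_em_e=m$, and Corollary \ref{cor:fix} completes the
proof.
\end{proof}

\subsection{Construction of $\phi^4$ webs}

Hirota's formula is now replaced by the four-ended solutions of the Allen-Cahn
equation $\Delta\Psi+\Psi-\Psi^3=0$. By \cite{KLP}, for any two non-parallel
lines there is a bounded solution with four ends parallel to the four
half-lines, and it has finite Morse index. By \cite{DKP} and elliptic
regularity, it approaches its four limiting kinks exponentially fast in $|x|$,
together with its derivatives.

For a subluminal pair $j,l$, we place such a solution in the rest frame of the
line $\{p_j=p_l=0\}$, and write it as $\Psi_{jl}(p_j,p_l)$. After a choice of
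sign, its asymptotics read as follows. Near each ray of the $(s,s')$-plane, up
to an exponentially decaying error in $C^2$,
\begin{equation}\label{eq:four}
\Psi_{jl}(s,s')\approx
\begin{cases}
\sgn(ss')&\text{if the ray lies in an open quadrant},\\
\pm K(s+d_\pm)&\text{if the ray is }\{s=0,\ \pm s'>0\},\\
\pm K(s'+d'_\pm)&\text{if the ray is }\{s'=0,\ \pm s>0\},
\end{cases}
\end{equation}
with constants $d_\pm,d'_\pm$.

Let $\cK$ be a closed cone in $\{t\ge0\}$. A bounded smooth function $U$ on
$\cK\cap\Omega_1$ is a \emph{web profile on $\cK$} if, for each direction
$e\in\cK$, the difference $U-u_e$ is negligible near $e$ within $\cK$, where
\begin{equation}\label{eq:ue}
u_e=(-1)^{|J_-|}\times
\begin{cases}
1&\text{if }J_0=\emptyset,\\
K(p_j+\delta)&\text{if }J_0=\{j\},\\
\Psi_{jl}(p_j+h,p_l+h')&\text{if }J_0=\{j,l\},
\end{cases}
\end{equation}
with constants $\delta,h,h'$ depending on $e$.

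\begin{thm}\label{thm:phi}
Let $W(u)=\frac14(1-u^2)^2$. Let the $p_j$ satisfy Assumption (N), and suppose
that no three chords $\Gamma_j$ have a common point.
\begin{itemize}
\item[(i)] If all pairs are subluminal, there is a web profile $U$ on
$\{t\ge0\}$ such that $\cM(U)$ is an $m$-parameter family. Here $m$ is the sum
of the Morse indices of the $\Psi_{jl}$, $j<l$.
\item[(ii)] In general, let $1<\Lambda<\infty$ be such that no two of the lines
$\{v:p_j(1,v)=0\}$ meet in $\{1\le|v|\le\Lambda\}$. Then there are a web
profile $U$ on $\{|x|\le\Lambda t\}$, a number $\ga>0$ and a global solution
$u$ of \eqref{eq:main} such that
\[
\|\vec u(t)-\vec U(t)\|_{H^1\times L^2(|x|<\Lambda t)}=O(e^{-\ga t})
\qquad(t\to\infty).
\]
\end{itemize}
\end{thm}

\begin{rem*}
By (N), every $\Lambda$ close to $1$ is allowed. We keep superluminal
crossings outside the cone because no exact elastic collision is available for
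the $\phi^4$ equation. In (ii), $u(t,tv)$ tends to $\prod_j\sgn p_j(1,v)$ in
$L^2(|v|<\Lambda)$.
\end{rem*}

\begin{proof}
Let $\cK=\{t\ge0\}$ in case (i), and $\cK=\{|x|\le\Lambda t\}$ in case (ii).
At a direction $e\in\cK$ we have $|J_0|\le2$. If $|J_0|=2$, then $e$ is
timelike, and we call it a junction.

\medskip
\textbf{Part 1. The profile.} For each $j$, the directions in $\cK$ at which
$p_j$ vanishes form an arc. The junctions cut it into finitely many edges. We
want one shift $\delta$ on each edge. By \eqref{eq:four}, a junction of $j$
and $l$ imposes the shifts $h+d_\pm$ on the two adjacent edges of the $j$-th
arc, and $h'+d'_\pm$ on those of the $l$-th arc.

Choose any shift on the first edge of the $j$-th arc. It determines the
constant added to $p_j$ at the first junction, hence the shift on the second
edge, and so on. Since $h$ and $h'$ are independent, the choices along
different arcs do not interfere. This defines $u_e$ in \eqref{eq:ue} for all
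$e\in\cK$, and each $u_e$ solves \eqref{eq:main}.

Give each direction $e\in\cK$ a small conic neighborhood on which the $p_j$
with $p_j(e)\ne0$ do not vanish. If a direction $e'\in\cK$ lies in this
neighborhood, then $u_e-u_{e'}$ is negligible near $e'$, by \eqref{eq:four}
and the choice of shifts. Take a finite subcover, with centers $e_a$, and a
subordinate partition of unity $\theta_a$ which is homogeneous of degree zero.
Then $U=\sum_a\theta_au_{e_a}$ is a web profile on $\cK$. By compactness,
\[
\Box U+W'(U)=O(e^{-\mu|X|})\quad\text{on }\cK\cap\Omega_1.
\]

Each $W''(u_e)$ is a travelling potential. Its index is zero unless $e$ is a
junction, and in that case it travels along $e$. So (i) follows from
Proposition \ref{prop:patch} and Corollary \ref{cor:fix}.

\medskip
\textbf{Part 2. A solution in the cone.} In case (ii), we extend the potential
outside $\cK$. The part of $\{p_j=0\}$ where $|x|>t\ge0$ has two components.
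They are distinguished by the sign of $k_j^\perp\cdot x$, where
$p_j=k_j\cdot x-\omega_jt$, and they correspond to the two ends of the $j$-th
arc. Let $\delta_j(X)$ be the shift on the first or the last edge of that arc,
according to this sign. Put
\[
V=W''(U)\ \text{ in }\cK,\qquad
V=M+\sum_jQ(p_j+\delta_j)\ \text{ outside }\cK.
\]

Let $e$ be a direction that is not in the interior of $\cK$. It is spacelike,
and $\delta_j$ is constant near $e$ for $j\in J_0$. Hence
\[
V_e=M+\sum_{j\in J_0}Q(p_j+\delta_j(e))
\]
is a collision potential by \eqref{eq:aj}, and $V-V_e\to0$ at infinity near
$e$. This includes $e\in\pl\cK$, where $|J_0|\le1$ and $V_e=W''(u_e)$. By
Proposition \ref{prop:patch}, $V$ is admissible.

Define $H$ and $G$ by \eqref{eq:VHG} in $\cK$, and as zero outside.
Proposition \ref{prop:fix} gives an exponentially decaying solution $w$ of
\eqref{eq:w} on some $\Omega_T$. Then $\tilde u=U+w$ solves \eqref{eq:main} in
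the interior of $\cK\cap\Omega_T$.

\medskip
\textbf{Part 3. Extension to $\R^3$.} For each integer $n>T$, let $u_n$ be a
global solution whose data at time $n$ agree with those of $\tilde u$ on
$\{|x|<\Lambda n\}$. The forward light cone of a point of $\cK$ stays in
$\cK$. By finite speed of propagation, $u_n=\tilde u$ on
$\cK\cap\{T<t\le n\}$. In particular, all $u_{n'}$ with $n'\ge n$ have the
same data on $\{t=n,\ |x|<\Lambda n\}$. So they coincide on
\[
\{(t,x):\ t\le n,\ |x|<(\Lambda-1)n+t\}.
\]
Since $\Lambda>1$, these sets increase to $\R^3$. Thus $u=\lim u_n$ is a
global solution, and it equals $U+w$ on $\cK\cap\Omega_T$.
\end{proof}

\appendix
\section{The lower bound for collisions}\label{app}

We prove \eqref{eq:low} for spacelike $e$. Consider the function \eqref{eq:F}
in $n$ variables $z_j$, with $A_{jl}$ as in \eqref{eq:aj} and with distinct
$|a_j|$. We show that
\begin{equation}\label{eq:app}
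|F|\gtrsim\prod_j(1+|z_j|)\qquad\text{for all real }z_j\ne0.
\end{equation}

\emph{Step 1.} Fix $j$. Let $F'$ be the function obtained by replacing $a_j$
by $-a_j$, $z_j$ by $1/z_j$, and $z_l$ by $A_{jl}z_l$ for $l\ne j$. This
replaces $A_{jl}$ by $1/A_{jl}$. Adding $j$ to each set $I$, or removing it,
we find $F=iz_j\overline{F'}$. So \eqref{eq:app} for $F$ is equivalent to
\eqref{eq:app} for $F'$, and we may assume that all $a_j>0$.

\emph{Step 2.} The matrix $B_{jl}=2\sqrt{a_ja_l}/(a_j+a_l)$ is the Gram matrix
of the functions $\sqrt{2a_j}\,e^{-a_js}$ in $L^2(0,\infty)$. So it is
positive definite. By Cauchy's determinant formula, its principal minor on $I$
is $(-1)^{|I|(|I|-1)/2}A_I$. The number $i^{|I|}(-1)^{|I|(|I|-1)/2}$ equals
$1$ for even $|I|$, and $i$ for odd $|I|$. Therefore
\[
F=\det\big(1+iB\operatorname{diag}(z_j)\big).
\]
Write $z_j=\tan\vartheta_j$, $C=\operatorname{diag}(\cos\vartheta_j)$ and
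$S=\operatorname{diag}(\sin\vartheta_j)$. Then
\[
F\prod_j(1+z_j^2)^{-1/2}=\det(C+iBS).
\]
It suffices to show that the right side has no zero on the compact cube
$[-\frac\pi2,\frac\pi2]^n$. Suppose $(C+iBS)y=0$. Take the Hermitian product
with $Sy$. Since $(Cy,Sy)$ is real, the imaginary part gives $(BSy,Sy)=0$.
Hence $Sy=0$, then $Cy=0$, and so $y=0$. This proves \eqref{eq:app}.

\end{document}
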